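# Local Exotic Lagrangian Surfaces in Dimension Four

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that every open subset of every geometrically bounded symplectic four-manifold $X$ contains infinitely many closed connected Lagrangian surfaces which are Lagrangian isotopic with zero flux, but pairwise distinct up to symplectomorphisms of $X$. A statement of this kind was known in dimensions six and higher. In dimension four it is new even for $X=\mathbb R^4$. The surfaces are non-orientable and can have any Euler characteristic $-4k$ with $k\ge2$.

We distinguish them by the germ of a variant of displacement energy, which is computed from a single small disk of Maslov index one.

## 1 Introduction

### 1.1 Context

The problem of Lagrangian knots, which goes back to Arnold [1], asks when two similar-looking Lagrangian submanifolds of a symplectic manifold $(X,\omega)$ are really the same. See [11, 18] for surveys. We call two closed Lagrangians **equivalent**, $L\cong L'$, if a symplectomorphism of $X$ takes one to the other.

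Following Brendel [4], $L$ and $L'$ are **area-equivalent** if they are joined by a Lagrangian isotopy which identifies their area classes. We use a stronger relation, adapted from Schmitz [20]. We call $L,L'$ **almost Hamiltonian isotopic**, $L\approx L'$, if for every neighbourhood $V$ of $0\in H^1(L;\mathbb R)$ they are joined by a Lagrangian isotopy whose flux lies in $V$ at all times and vanishes at the end. Such Lagrangians have the same smooth knot type, area class and Maslov class.

Auroux [3] found infinitely many monotone tori in $\mathbb R^6$, and Brendel showed that in high dimensions infinite families occur everywhere.

**Theorem 1.1** ([4, Theorem D]). *Every non-empty open subset of a geometrically bounded symplectic manifold of dimension at least six contains infinitely many Lagrangian tori which are area-equivalent and pairwise inequivalent.*

In dimension four, the infinite families in the literature depend on special features of the ambient space, such as a del Pezzo or almost toric structure [20, 25] or a supply of Lagrangian spheres [13]. Brendel points out this contrast, for tori, in the introduction of [4]. It leaves the following question open.

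**Question 1.2.** Does every non-empty open subset of every geometrically bounded symplectic four-manifold contain infinitely many closed connected Lagrangians which are area-equivalent and pairwise inequivalent?

### 1.2 Main results

The answer is yes. We start with standard symplectic space.

**Theorem A.** *For every $k\ge2$, the unit ball of $\mathbb R^4$ contains closed connected non-orientable Lagrangian surfaces $L_0,L_1,\dots$ of Euler characteristic $-4k$ such that, in $\mathbb R^4$,*
$$L_m\approx L_n,\qquad L_m\not\cong L_n\qquad\text{for all }m\ne n.\tag{1}$$

A closed connected non-orientable surface has a Lagrangian embedding into $\mathbb R^4$ exactly if its Euler characteristic is $-4k$ with $k\ge1$, see [2, 12, 15, 23]. Thus Theorem A covers all possible non-orientable surfaces but one. It is a special case of our main result.

**Theorem B.** *Let $X$ be a geometrically bounded symplectic four-manifold, $U\subset X$ a non-empty open set and $k\ge2$. Then $U$ contains closed connected non-orientable Lagrangian surfaces $L_0,L_1,\dots$ of Euler characteristic $-4k$ which satisfy (1) in $X$.*

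Eliashberg and Polterovich [10] proved that one cannot tie a local knot in a Lagrangian plane. If a bounded amount of topology may be added, then any Lagrangian surface can be knotted locally in infinitely many ways.

**Theorem C.** *Let $X$ be as above, $\Lambda\subset X$ a closed connected Lagrangian surface and $U$ an open set meeting $\Lambda$. Then there are closed connected Lagrangian surfaces $L_0,L_1,\dots$ of Euler characteristic $\chi(\Lambda)-12$ which coincide with $\Lambda$ outside $U$ and satisfy (1) in $X$.*

*Remark* 1.3. Our construction does not reach Euler characteristic $-4$. It also says nothing about the version of Question 1.2 in which the Lagrangians are required to be tori.

### 1.3 Methods

We follow the strategy of Brendel–Hauber–Schmitz [5]. They modify a torus by nodal slides, which leave its generic neighbours unchanged up to equivalence and only reparametrize them by a piecewise linear map. This map is recorded by the germ of displacement energy. The germ is computed by a local construction for the upper bound and by Chekanov's theorem for the lower bound, and is therefore insensitive to the ambient space. Three changes make this strategy work inside a Darboux ball.

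First, we replace displacement energy by a smaller invariant. Let $\beta(L)=\dim H_*(L;\mathbb Z_2)$, and let $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$ be the Hofer norm of a compactly supported Hamiltonian with time-one map $\varphi_H$.

**Definition 1.4.** The **cancellation energy** of a closed Lagrangian $L$ is
$$E(L)=\inf\{\|H\| : \varphi_H(L)\pitchfork L,\ \ \#(\varphi_H(L)\cap L)<\beta(L)\}.$$

It is invariant under symplectomorphisms. If $L$ contains a standard Möbius band whose core bounds a disk of very small area $a$, we show that $E(L)=a$. For the upper bound we displace only the core, which cancels two intersection points.

Second, we replace nodal slides by surgeries along Lagrangian disks, which do not require a torus fibration. Two disks whose boundaries cross twice give an infinite sequence of surgeries.

Third, we construct a surface in $\mathbb R^4$ with two such disks, one of whose boundaries crosses the core of the small Möbius band. This crossing makes every surgery visible in the germ of $E$.

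### 1.4 Discussion and comparison to other works

Germs of invariants under versal deformations were introduced by Chekanov [7]. Their locality was exploited in [4, 5, 9]. The embedding results of [5] require Lagrangian spheres or pinwheels in $X$ in order to go beyond Clifford and Chekanov tori, whereas Theorem B needs only a Darboux chart.

Surgery along a Lagrangian disk is modelled on the description of the Chekanov torus in [11]. It was studied by Yau [26], who distinguished certain orientable surfaces from their surgeries, and was related to cluster mutation by Shende–Treumann–Williams [22]. Alternating between two nodes to produce infinitely many germs is due to Schmitz [20, Theorem D] in the almost toric setting. Section 3 is a version of his argument for arbitrary surfaces. Infinite families of closed Lagrangian surfaces of higher genus are known in suitable Stein surfaces [6], but these surfaces cannot lie in a Darboux ball.

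The cone used below is the simplest Schoen–Wolfson cone [21]. Singularities of this kind and their replacement by Möbius bands appear in [12, 16], and the Möbius bands also occur in [14]. The new ingredients here are the computation of $E$ in Sections 4 and 5 and the configuration built in Section 6.

### 1.5 Overview

Section 2 introduces the local models. Section 3 describes how germs change under surgery. Sections 4 and 5 bound the cancellation energy from above and below. Section 6 constructs the initial surface, and Section 7 proves Theorems A, B and C.

## 2 Local models

### 2.1 Conventions

On $\mathbb C^2$ we write $z_j=x_j+iy_j$, $I_j=\pi|z_j|^2$ and $\theta_j=\frac1{2\pi}\arg z_j\in\mathbb R/\mathbb Z$. Thus $\omega=\sum dx_j\wedge dy_j=\sum dI_j\wedge d\theta_j$.

For a closed one-form $\eta$, let $\varphi_\eta$ be the time-one flow of the vector field $Y$ with $\iota_Y\omega=\eta$, and put $\varphi_H=\varphi_{dH}$. The flux of a Lagrangian isotopy assigns to a loop the symplectic area it sweeps out. We fix its sign so that $\varphi_{t\eta}(L)$, $t\in[0,1]$, has flux $[\eta|_L]$.

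**Lemma 2.1.** *Let $N\subset X$ be a compact surface and $G\supset\partial N$ a subcomplex such that $N\setminus G$ is connected and non-orientable. Then every closed one-form defined near $G$ in $X$ agrees near $G$ with a closed one-form defined near $N$.*

*Proof.* Since $H^2(N,G;\mathbb R)=0$, the cohomology class of the form extends to a tubular neighbourhood of $N$. Near $G$, a representative of the extension differs from the given form by an exact form. Correct it using a cut-off of the primitive. □

### 2.2 A cone and its resolutions

For $a\ge0$ put $r=\sqrt{a/\pi}$ and
$$M_a=\{I_1-\tfrac12I_2=a,\ z_1z_2^2\in\mathbb R_{\ge0}\},\qquad S_a=\{x\in\mathbb R^2: x_1\ge0,\ x_1^2-\tfrac12x_2^2\ge r^2\}.$$

**Lemma 2.2.**

1. *For $a>0$, $M_a$ is a smooth Lagrangian Möbius band with **core** $c=\{|z_1|=r,\ z_2=0\}$. The cone $M_0$ is smooth and Lagrangian away from $0$, and is parametrized homeomorphically by*
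$$\zeta\mapsto(\zeta^2,\sqrt2\,|\zeta|\bar\zeta),\qquad\zeta\in\mathbb C.\tag{2}$$
*The map $\varphi_{a\,d\theta_1}$ takes $M_0\setminus\{0\}$ onto $M_a\setminus c$.*
2. *If two distinct points of $M_a$ have the same coordinate $z_2$, then $a>0$ and both lie on $c$.*
3. *We have $S_a\cap M_a=\partial S_a$. Along $\partial S_a\setminus\{0\}$, the surface $M_a$ is tangent to the conormal bundle of $\partial S_a\subset\mathbb R^2$.*

*Proof.* The set $M_a$ is the image of
$$(s,\theta)\mapsto\big(\sqrt{r^2+s^2/2}\;e^{4\pi i\theta},\ s\,e^{-2\pi i\theta}\big),\qquad (s,\theta)\sim(-s,\theta+\tfrac12).$$
It lies in a level set of $2I_1-I_2$ and is invariant under the flow of this function, so it is Lagrangian. The map $\varphi_{a\,d\theta_1}$ adds $a$ to $I_1$. This proves 1. On $M_a$, a non-zero value of $z_2$ determines both the modulus and the argument of $z_1$, which gives 2. The first claim in 3 is immediate. For the second, the circle action at a real point is directed along $i(2x_1,-x_2)$, and $(2x_1,-x_2)$ is normal to $\partial S_a$. □

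We orient $c$ by $\theta_1$.

**Definition 2.3.** A **conical Lagrangian** is a compact connected set $K\subset X$ with a point $o$ such that $K\setminus\{o\}$ is a smooth Lagrangian surface without boundary and $K$ coincides with $M_0$ in a Darboux ball centred at $o$.

The chart (2) makes $K$ an abstract closed surface. Fix a small $\rho>0$, let $B_j$, $1\le j\le5$, be the closed balls of radius $j\rho$ in the Darboux ball, and put $N=K\setminus\operatorname{int}B_1$.

Call a closed one-form defined near $N$ **admissible** if it is a constant multiple of $d\theta_1$ near $N\cap B_4$. Every class $\xi\in H^1(N;\mathbb R)$ has an admissible representative. The constant is $a(\xi)=\frac12\langle\xi,\partial N\rangle$, where $\partial N$ is oriented by $\theta_1$. Choose admissible representatives $\eta_\xi$ depending linearly on $\xi$. For small $\xi$ with $a(\xi)>0$, define the **resolution**
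$$K_\xi=(M_{a(\xi)}\cap B_2)\cup\varphi_{\eta_\xi}(N).$$

By Lemma 2.2, this is a closed embedded Lagrangian surface which coincides with $M_{a(\xi)}$ in $B_3$. It is obtained from $K$ by replacing a disk with a Möbius band, so
$$\chi(K_\xi)=\chi(K)-1,\qquad\beta(K_\xi)=\beta(K)+1.\tag{3}$$
Away from $o$, it converges smoothly to $K$ as $\xi\to0$. If we decrease $\rho$ and extend $\eta_\xi$ inwards by $a(\xi)d\theta_1$, the surfaces $K_\xi$ with small $\xi$ do not change.

Restriction identifies $H^1(K_\xi;\mathbb R)$ with $H^1(N;\mathbb R)$. Since $\partial N$ is homologous to $2c$, we have
$$a(\xi+b)=a(\xi)+\langle b,c\rangle.\tag{4}$$

### 2.3 Attaching disks

An **attaching disk** for a Lagrangian surface $L$ is an embedded Lagrangian disk $D$ with boundary $\gamma=D\cap L$ such that $TD\cap TL=T\gamma$ along $\gamma$.

If $\mathbf n$ is an inward vector of $D$ along $\gamma$, then the covector $\nu=\iota_{\mathbf n}\omega|_{TL}$ is non-zero and annihilates $T\gamma$. It therefore co-orients $\gamma$ in $L$. Counting crossings with $\gamma$ defines a class $\gamma^\vee\in H^1(L;\mathbb Z)$ with $\langle\gamma^\vee,\gamma\rangle=0$. No orientation of $L$ is needed for this.

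The following is a form of Poźniak's normal form [19].

**Lemma 2.4.** *Near $D$, the pair $(L,D)$ is symplectomorphic to the pair in $T^*\mathbb R^2$ formed by the conormal bundle of the unit circle and the unit disk. The identification can induce either orientation on $\gamma$.*

*Proof.* Extend $D$ slightly and take a Weinstein chart in which $D$ is the unit disk, with either orientation. Use coordinates $(\theta,s)$ near $\gamma=\{s=0\}$ and dual coordinates $(p_\theta,p_s)$. Since the intersection is clean, $L$ is near $\gamma$ a Lagrangian graph over the conormal bundle $\{s=p_\theta=0\}$. It contains $\gamma$, so it has a generating function $S(\theta,p_s)=O(p_s^2)$. The Hamiltonian flow of a cut-off of $\pm S$ fixes the zero section pointwise and takes $L$ to the conormal bundle near $\gamma$. □

**Definition 2.5.** Two attaching disks $D_1,D_2$ with boundaries $\gamma_1,\gamma_2$ form a **Kronecker pair** if $D_1\cap D_2$ consists of two points at which $\gamma_1,\gamma_2$ cross transversely in $L$, and
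$$\langle\gamma_1^\vee,\gamma_2\rangle=\pm2,\qquad\langle\gamma_2^\vee,\gamma_1\rangle=\pm2.$$

The last condition says that the co-orientation of each curve induces the same orientation of the other curve at both crossings.

A **conical Kronecker pair** for a conical Lagrangian $K$ is defined in the same way, except that $D_1$ has a corner at $o$, near which it coincides with the sector $S_0$, and $o\notin D_2$. The sign condition is understood as in the previous paragraph.

## 3 Versal deformations & mutations

### 3.1 Germs

We recall the following from [5, Section 3.3]. A **versal deformation** of a closed Lagrangian $L$ is a $C^1$-continuous family of Lagrangians $v(b)$, indexed by small $b\in H^1(L;\mathbb R)$, such that $v(0)=L$ and a short isotopy from $L$ to $v(b)$ has flux $b$.

Let $\mathcal I$ be a symplectic invariant of Lagrangians. The germ $[\mathcal I]_L$ of $\mathcal I\circ v$ at $0$ does not depend on $v$. Every symplectomorphism $\varphi$ satisfies
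$$[\mathcal I]_{\varphi(L)}=[\mathcal I]_L\circ(\varphi|_L)^*.\tag{5}$$

For example, if $\eta_b$ is a linear family of closed one-forms near $L$ with $[\eta_b|_L]=b$, then $\varphi_{\eta_b}(L)$ is a versal deformation.

**Lemma 3.1.** *The family $b\mapsto K_{\xi+b}$ is a versal deformation of $K_\xi$.*

*Proof.* The family is smooth. Let $\delta$ be a loop in $N$, and apply Stokes' theorem to the family of loops $\varphi_{\eta_{\xi'}}(\delta)$, where $\xi'$ runs through the triangle with vertices $0,\xi,\xi+b$. The area swept out along the side from $\xi$ to $\xi+b$ is $\langle\xi+b,\delta\rangle-\langle\xi,\delta\rangle$. Such loops span $H_1(K_\xi;\mathbb R)$. □

### 3.2 Mutation along a disk

**Proposition 3.2.** *Let $D$ be an attaching disk for a closed Lagrangian surface $L$, with oriented boundary $\gamma$, and let $W$ be a neighbourhood of $D$. There are a Lagrangian $L'$ equal to $L$ outside $W$, an attaching disk $D'\subset W$ for $L'$ with boundary $\gamma'$, and a diffeomorphism $\Phi\colon L\to L'$ with the following properties. We use $\Phi$ to identify $L'$ with $L$.*

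1. *$L\approx L'$.*
2. *For every symplectic invariant $\mathcal I$ and all small $b$ with $\langle b,\gamma\rangle\ne0$,*
$$[\mathcal I]_{L'}(b)=[\mathcal I]_L\big(b+\min\{0,\langle b,\gamma\rangle\}\,\gamma^\vee\big).$$
3. *The curve $\gamma'$ is parallel to $\gamma$, and $(\gamma')^\vee=-\gamma^\vee$.*
4. *Suppose that $(D,\tilde D)$ is a Kronecker pair and $\langle\tilde\gamma^\vee,\gamma\rangle=2$, where $\tilde\gamma=\partial\tilde D$. Then we can arrange that $\Phi(\tilde\gamma)$ bounds an attaching disk $\tilde D'\subset\tilde D\cup W$ inducing the same co-orientation, and that $(\tilde D',D')$ is a Kronecker pair.*

We call $L'$ the **mutation** of $L$ along $D$.

*Proof. Step 1: Coordinates.* On $\mathbb C^2$ put $\mu=I_1-I_2$ and $w=z_1z_2/\max\{|z_1|,|z_2|\}$, with $w(0)=0$. The map $(\mu,w)$ is continuous and proper. On $\{z_1\ne0\}$ and $\{z_2\ne0\}$, respectively, put
$$w_+=z_1z_2/|z_1|,\quad\theta_+=\theta_1,\qquad\qquad w_-=z_1z_2/|z_2|,\quad\theta_-=-\theta_2.$$
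Then $(w_\pm,\mu,\theta_\pm)$ are coordinates with range $\{\pi|w_\pm|^2\pm\mu>0\}\subset\mathbb C\times\mathbb R\times\mathbb R/\mathbb Z$, in which $\omega=\omega_{\mathbb C}+d\mu\wedge d\theta_\pm$. We have $w=w_\pm$ where $\pm\mu\ge0$, and
$$\theta_+-\theta_-=\tfrac1{2\pi}\arg w.\tag{6}$$

Let $\ell$ be the line $\operatorname{Re}w=1$, oriented upwards. The disk $\{\mu=0,\ w\in[0,1]\}=\{(z,\bar z):|z|\le1\}$ is an attaching disk for $\{\mu=0,\ w\in\ell\}$. By Lemma 2.4, we may identify $(L,D)$ with this model near $D$, with $\gamma$ oriented by $\theta_\pm$. For small $\varepsilon$, the closure of
$$\mathcal U=\{|\mu|<\varepsilon,\ w\in Q\},\qquad Q=(-\varepsilon,1+\varepsilon)+i(-\varepsilon,\varepsilon),$$
lies in this chart and in $W$.

*Step 2: Construction.* Choose a Hamiltonian $G_t$ with compact support in $Q$ whose time-one map $\psi$ pushes a thin finger of $\ell$ to the left across $0$. We arrange that $0$ lies on the right-hand side of $\ell'=\psi(\ell)$, and that $\ell'$ meets $[-\varepsilon/2,0]$ only at $-\varepsilon/2$, where it is vertical. Put
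$$L'=(L\setminus\mathcal U)\cup\{\mu=0,\ w\in\ell'\cap Q\},\qquad D'=\{\mu=0,\ w\in[-\varepsilon/2,0]\}.$$
Since $\ell$ and $\ell'$ avoid $0$, the formulas
$$\Phi_\pm(w_\pm,\mu,\theta_\pm)=(\psi(w_\pm),\mu,\theta_\pm),$$
extended by the identity, define two symplectomorphisms from a neighbourhood of $L$ onto a neighbourhood of $L'$. Set $\Phi=\Phi_+|_L$.

Let $\kappa(\mu)$ be a cut-off function supported in $(-\varepsilon,\varepsilon)$ and equal to $1$ near $0$. The time-one map of $\kappa(\mu)G_t(w)$ extends $\Phi_\pm$ to a symplectomorphism of $\mathcal U\cap\{\pm\mu>0\}$. This flow preserves $\mu$. Hence, after cutting off the Hamiltonian near $\mu=0$, we see that on any compact subset of $\mathcal U\cap\{\pm\mu>0\}$ the map $\Phi_\pm$ agrees with a Hamiltonian diffeomorphism of $X$ supported in $\mathcal U$.

The disk $D$ co-orients $\gamma$ by $-d\operatorname{Im}w$, against the direction of $\ell$. The disk $D'$ co-orients $\gamma'$ by $d\operatorname{Im}w$, along the direction of $\ell'$. This proves 3.

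*Step 3: Germs.* For each sign, choose a linear family of closed one-forms $\eta_b^\pm$ near $L$ representing $b$ and equal to $\langle b,\gamma\rangle\,d\theta_\pm$ near $L\cap\overline{\mathcal U}$. Let $v_\pm$ be the resulting versal deformations. If $\pm\langle b,\gamma\rangle>0$, then
$$v_\pm(b)\cap\mathcal U=\{\mu=\langle b,\gamma\rangle,\ w\in\ell\cap Q\},$$
so $v_\pm(b)$ is Hamiltonian isotopic to $\Phi_\pm(v_\pm(b))$ by Step 2.

Take a small $b$ with $\langle b,\gamma\rangle>0$. Deform $L$ to $v_+(b)$, apply this Hamiltonian isotopy, and go to $L'$ through the surfaces $\Phi_+(v_+(tb))$. The flux stays on the segment $[0,b]$ and ends at $0$. This proves 1.

Next, $b'\mapsto\Phi_\pm(v_\pm(\Phi_\pm^*b'))$ are versal deformations of $L'$. Therefore
$$[\mathcal I]_{L'}(b')=[\mathcal I]_L(\Phi_\pm^*b')\qquad\text{if }\pm\langle\Phi_\pm^*b',\gamma\rangle>0.\tag{7}$$
By (6), the diffeomorphism $\Phi_-^{-1}\Phi_+$ of $L$ fixes $w$ and adds $\frac1{2\pi}(\arg w-\arg\psi(w))$ to $\theta_+$. This quantity increases by $1$ along $\ell$. In view of the co-orientation of $\gamma$, the diffeomorphism acts on $H_1(L)$ by $\delta\mapsto\delta-\langle\gamma^\vee,\delta\rangle\gamma$. Consequently, if $b=\Phi_+^*b'$, then $\Phi_-^*b'=b+\langle b,\gamma\rangle\gamma^\vee$. Together with (7), this proves 2.

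*Step 4: The second disk.* Let $\tilde{\mathbf n}$ be an inward vector of $\tilde D$. The assumption in 4 says that $d\mu(\tilde{\mathbf n})=\omega(\tilde{\mathbf n},\partial_{\theta_+})>0$ at both points of $D\cap\tilde D$. For small $\varepsilon$, it follows that $\mu>0$ on $(\tilde D\setminus\tilde\gamma)\cap\mathcal U$. Moreover, $\tilde\gamma\cap\mathcal U$ consists of two arcs, each of which is mapped diffeomorphically onto $\ell\cap Q$ by $w$.

Thus the extension of $\Phi_+$ is defined near $\tilde D$, and $\tilde D'=\Phi_+(\tilde D)$ is an attaching disk for $L'$ with the same co-orientation. Its interior misses $D'\subset\{\mu=0\}$. Its boundary crosses $\gamma'$ once on each of the two arcs. By 3, the sign conditions of Definition 2.5 still hold. □

### 3.3 How to distinguish iterated mutations

**Proposition 3.3.** *Let $(D_1,D_2)$ be a Kronecker pair for a closed Lagrangian surface $L_0$, and let $W$ be an open set containing both disks. Suppose that a symplectic invariant satisfies*
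$$[\mathcal I]_{L_0}(b)=a+\langle b,c\rangle,\qquad\text{where}\quad\langle\gamma_1^\vee,c\rangle=1,\quad\langle\gamma_2^\vee,c\rangle=0,$$
*for some $a\in\mathbb R$ and $c\in H_1(L_0;\mathbb Z)$. Then there are Lagrangians $L_1,L_2,\dots$, equal to $L_0$ outside $W$, such that (1) holds.*

*Proof.* Mutate alternately along the two disks, starting with $D_1$. Each time, orient the boundary as in part 4 of Proposition 3.2. This gives $L_0\approx L_1\approx\cdots$, together with identifications of all $H^1(L_n;\mathbb R)$ with $\mathcal H=H^1(L_0;\mathbb R)$ which preserve the integer lattices.

Put $v_1=\gamma_1^\vee$, $v_2=\gamma_2^\vee$ and $v_{n+2}=-v_n$. The curve used in the $n$-th mutation has dual class $v_n$. Its homology class $u_n\in\mathcal H^*$ is $\pm[\gamma_1]$ or $\pm[\gamma_2]$, and satisfies $u_n(v_n)=0$ and $u_n(v_{n+1})=2$. The maps
$$T_n(b)=b+\min\{0,u_n(b)\}\,v_n$$
are piecewise linear homeomorphisms. By Proposition 3.2,
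$$[\mathcal I]_{L_n}=[\mathcal I]_{L_0}\circ T_1\circ\dots\circ T_n\tag{8}$$
on an open dense subset of a neighbourhood of $0$.

Write $b=xv_1+yv_2+b_0$ with $b_0\in\ker u_1\cap\ker u_2$. Then $u_1=2y$, $u_2=-2x$ and $[\mathcal I]_{L_0}(b)=a+x+\langle b_0,c\rangle$. Let $R$ be the linear map which fixes $b_0$ and sends $(x,y)$ to $(-y,x)$. Since $Rv_n=v_{n+1}$, we have $T_n=R^{n-1}T_1R^{1-n}$. Therefore
$$T_1\cdots T_n=A^nR^{-n},\qquad A=T_1R\colon(x,y)\mapsto(2\min\{0,x\}-y,\ x).$$

We claim that for $n\ge1$,
$$x\circ A^n=\min\{P_n,P_n',P_n''\},\tag{9}$$
where
$$P_n=-(n-1)x-ny,\qquad P_n'=P_n+2nx,\qquad P_n''=P_n+2(n-1)y.$$
For $n=1$ both sides equal $\min\{-y,2x-y\}$. For the induction step there are two cases.

- On $\{x\ge0\}$, composition with $A$ turns $P_n,P_n',P_n''$ into $P_{n+1}''$, $P_{n+1}$ and $P_{n+1}''+2(n-1)x$. Here $P_{n+1}'\ge P_{n+1}$.
- On $\{x\le0\}$, it turns them into $P_{n+1}''-2(n-1)x$, $P_{n+1}'$ and $P_{n+1}''$. Here $P_{n+1}\ge P_{n+1}'$.

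In both cases the minimum is $\min\{P_{n+1},P_{n+1}',P_{n+1}''\}$, which proves (9).

By (8) and (9), on an open dense set near $0$ we have
$$[\mathcal I]_{L_n}(b)=a+\min_{\lambda\in\Pi_n}\lambda(b)$$
for a convex polytope $\Pi_n\subset\mathcal H^*$. Here $\Pi_0$ is a point and $\Pi_1$ is a segment. For $n\ge2$, $\Pi_n$ is a triangle with edge vectors $\pm nu_1$ and $\pm(n-1)u_2$, possibly with $u_1,u_2$ interchanged. Its lattice area is $n(n-1)$ times that of the triangle spanned by $u_1,u_2$.

A convex polytope is determined by its support function on a dense subset of a neighbourhood of $0$. So if $L_m\cong L_n$, then (5) gives a lattice automorphism taking $\Pi_m$ to $\Pi_n$. Comparing dimensions and lattice areas yields $m=n$. □

## 4 Upper bound on cancellation energy: translations

**Proposition 4.1.** *Let $K\subset X$ be a non-orientable conical Lagrangian. Then $E(K_\xi)\le a(\xi)$ for all sufficiently small $\xi$ with $a(\xi)>0$.*

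*Proof. Step 1: A Morse function.* In the chart (2), the coordinate $y_1$ restricts to $\operatorname{Im}\zeta^2$, which has a non-degenerate saddle at $o$. The closed surface $K$ carries a Morse function with exactly $\beta(K)$ critical points, at least one of which is a saddle. By the Morse lemma, after adding a constant and composing with a diffeomorphism of $K$, we obtain such a function $f$ with $f=y_1$ near $o$. Decrease $\rho$ so that this holds on $K\cap B_5$. Let $q_1,\dots,q_{\beta(K)-1}$ be the other critical points.

Near each $q_i$ choose a Weinstein chart in which $K$ is the zero section. Extend $f$ to a compactly supported smooth function $F$ on $X$ which equals $y_1$ on $B_3$ and is constant on the cotangent fibres near each $q_i$. For small $\xi$, the surface $K_\xi$ is a graph in these charts. Let $q_i(\xi)$ be its point in the fibre over $q_i$.

*Step 2: Short chords.* We claim that there is $\tau>0$ with the following property for all small $\xi$. If $p$ and $\varphi_{sF}(p)$ lie on $K_\xi$ and $0<s\le\tau$, then either $p=q_i(\xi)$ for some $i$, or both points lie on the core $c$.

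For $p\in B_2$ and small $s$, the flow is translation by $s$ in the $x_1$-direction and stays in $B_3$. Here the claim follows from part 2 of Lemma 2.2.

Near $q_i$, the flow is fibrewise translation by $\pm s\,df$. It returns a point of a graph to that graph only over a zero of $df$.

On the remaining compact part of $K$ we have $df\ne0$. Since $K$ is Lagrangian, the Hamiltonian vector field of $F$ is nowhere tangent to $K$ there. Hence $(p,s)\mapsto\varphi_{sF}(p)$ is an embedding for $p$ in a slightly larger compact set and $|s|\le\tau$, provided $\tau$ is small. This property persists under $C^1$-small perturbations of the surface, and the claim follows.

*Step 3: Cancellation.* Write $a=a(\xi)=\pi r^2$ and assume $2r<\tau$. Let $l(y)$ be the length of the horizontal chord of $c$ at height $y$. Thus $l(y)=2\sqrt{r^2-y^2}$ for $|y|\le r$, and $l(y)=0$ otherwise. Its integral is $a$. Given $\varepsilon>0$, choose a smooth function $h$ with
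$$h(0)=0,\qquad l<h'<\tau,\qquad h(\max F)-h(\min F)<a+\varepsilon.$$

The Hamiltonian $H=h\circ F$ has compact support and satisfies $\|H\|<a+\varepsilon$. Its time-one map moves $p$ along the flow of $F$ for the time $h'(F(p))\in(0,\tau)$. A point of $c$ at height $y$ is translated by more than $l(y)$, so it leaves $c$.

By Step 2, the intersection $\varphi_H(K_\xi)\cap K_\xi$ consists exactly of the points $q_i(\xi)$. These are transverse, since the $q_i$ are non-degenerate critical points of $h\circ f$. By (3), their number is $\beta(K)-1=\beta(K_\xi)-2$. Hence $E(K_\xi)<a+\varepsilon$. □

## 5 Lower bound on cancellation energy: minimal $J$-holomorphic curves

Recall that $X$ is **geometrically bounded** if it admits an almost complex structure $J$ which is uniformly tamed by $\omega$ with respect to a complete metric in which $\omega$ is bounded, the sectional curvature is bounded above and the injectivity radius is bounded below. Closed symplectic manifolds and $\mathbb R^4$ are examples. Fix such a $J$.

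For a closed Lagrangian $L$, let $\sigma(L,J)$ be the infimum of the areas of non-constant $J$-holomorphic spheres in $X$ and non-constant $J$-holomorphic disks with boundary on $L$.

**Theorem 5.1** (Chekanov [8]). *If $\|H\|<\sigma(L,J)$ and $\varphi_H(L)$ is transverse to $L$, then $\#(\varphi_H(L)\cap L)\ge\beta(L)$.*

The theorem assumes neither orientability nor monotonicity. It says that $E(L)\ge\sigma(L,J)$.

**Proposition 5.2.** *Let $K$ be a non-orientable conical Lagrangian in a geometrically bounded symplectic four-manifold. Then for all sufficiently small $\xi$ with $a(\xi)>0$,*
$$E(K_\xi)=a(\xi),\qquad[E]_{K_\xi}(b)=a(\xi)+\langle b,c\rangle.$$

*Proof.* We use the monotonicity lemma in its interior and boundary versions [24, Propositions 4.3.1 and 4.7.2]. These give $r_0,C>0$ such that no non-constant $J$-holomorphic sphere, or disk with boundary on the Lagrangian, is contained in a metric ball of radius $r_0$, and any such curve passing through the centre of the ball has area at least $Cr_0^2$. The constants depend only on the geometry of $\omega$, $J$ and the Lagrangian in the ball.

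The surfaces $K_\xi$ converge smoothly to $K$ away from $o$. For balls centred outside $B_2$, the constants can therefore be chosen independently of small $\xi$. So there is $\sigma_0>0$, independent of $\xi$, such that every non-constant sphere or disk which is not contained in $B_2$ has area at least $\sigma_0$.

The ball $B_2$ contains no non-constant $J$-holomorphic spheres. The boundary of a disk contained in $B_2$ lies on the Möbius band $M_{a(\xi)}\cap B_2$, so it is homologous there to a multiple of $c$. By Stokes' theorem, its area is an integer multiple of $a(\xi)$.

It follows that $\sigma(K_\xi,J)\ge a(\xi)$ as soon as $a(\xi)\le\sigma_0$. Theorem 5.1 and Proposition 4.1 give the first formula. The second follows from the first by Lemma 3.1 and (4). □

## 6 A conical Lagrangian with a Kronecker pair

**Proposition 6.1.** *For every $k\ge2$ there is a conical Lagrangian $K\subset\mathbb C^2$ with $\chi(K)=1-4k$, together with a conical Kronecker pair, such that $K\setminus(\gamma_1\cup\gamma_2)$ is connected and non-orientable.*

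We first construct the disks and a Lagrangian ribbon along their boundaries. We then close up the ribbon using a parallel copy of it.

*Proof. Step 1: The disks.* Let $p=(0,0)$ and $p'=(0,1)$. Choose a disk $D_1\subset\mathbb R^2$, smooth except for one corner $o$, such that

- $D_1=\{x_1\le0\}$ near $p$, and $D_1=\{x_1\ge0\}$ near $p'$;
- $(0,2)\notin D_1$;
- $D_1=o+S_0$ near $o$.

Let $\Gamma\subset\mathbb C$ be an embedded arc which leaves $0$ vertically upwards, crosses the real axis once, at $2$, and arrives at $1$ vertically from below. Let $D_2$ be the Lagrangian rectangle $i[-1,1]\times\Gamma$ with its corners rounded. Then $D_1\cap D_2=\{p,p'\}$.

Orient $\gamma_1$ counterclockwise, and orient $\gamma_2$ so that it passes through $p$ in the direction $\partial_{y_1}$. The tangent and inward vectors are as follows.

| | $\dot\gamma_1$ | $\mathbf n_1$ | $\dot\gamma_2$ | $\mathbf n_2$ |
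|---|---|---|---|---|
| $p$ | $\partial_{x_2}$ | $-\partial_{x_1}$ | $\partial_{y_1}$ | $\partial_{y_2}$ |
| $p'$ | $-\partial_{x_2}$ | $\partial_{x_1}$ | $-\partial_{y_1}$ | $-\partial_{y_2}$ |

At both points, $\omega(\mathbf n_1,\dot\gamma_2)=\omega(\mathbf n_2,\dot\gamma_1)=-1$. This is the sign condition for a Kronecker pair.

*Step 2: The ribbon.* Along $\gamma_1\setminus\{o\}$ take a thin strip in the conormal bundle of $\gamma_1\subset\mathbb R^2$, and near $o$ replace it by the cone $o+M_0$. This is possible by part 3 of Lemma 2.2. Indeed, along the two edges of the sector the cone is the graph, over the conormal strip, of the differential of a function vanishing to third order on $\gamma_1$. Cutting off this function does not change the tangent planes along $\gamma_1$.

Extend $\Gamma$ slightly. Along $\gamma_2$ take a thin conormal strip in a product Weinstein chart of $i\mathbb R\times\Gamma$ which is the standard linear one near $p$ and $p'$. Near these two points, both strips coincide with the plane $\{x_1=y_2=0\}$.

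A small regular neighbourhood $\Sigma$ of $\gamma_1\cup\gamma_2$ in the union of the strips is therefore an embedded Lagrangian surface with boundary and one cone point. It meets $D_i$ exactly in $\gamma_i$, cleanly away from $o$, and $\chi(\Sigma)=-2$. Near $o$, the curve $\gamma_1$ is the real axis of the chart (2), and it is co-oriented by $dy_1=d\operatorname{Im}\zeta^2$.

*Step 3: A closed one-form on the ribbon.* Orient each of the two curves by the co-orientation of the other. The surface $\Sigma$ consists of three disks, centred at $p,p',o$, and five bands along the edges of the graph $\gamma_1\cup\gamma_2$. In the three disks the curves and co-orientations are standard, and the co-orientations prescribe how the bands are attached. Hence these data determine $\Sigma$ up to a diffeomorphism preserving the curves, their co-orientations and the function $\operatorname{Im}\zeta^2$ near $o$.

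Here is another surface with the same data. In the torus $\mathbb R^2/\mathbb Z^2$ with coordinates $(s,t)$, cut a slit along $\{t=0,\ |s|\le\frac18\}$ and reglue it by $(s,0^+)\sim(-s,0^-)$. The result is a closed non-orientable surface $\hat\Sigma$. The two ends of the slit become a single point $o$ of total angle $4\pi$, at which there is a chart with $t=\operatorname{Im}\zeta^2$. Consider the closed curves
$$\hat\gamma_1=\{t=0,\ \tfrac18\le s\le\tfrac78\},\qquad\hat\gamma_2=\{t=2s+\tfrac12\},$$
with $\hat\gamma_1$ co-oriented by $dt$ and $\hat\gamma_2$ co-oriented arbitrarily. They cross twice and satisfy the sign condition. Their complement consists of two parallelograms glued along the slit, so it is an open disk. We may therefore identify $\Sigma$ with the complement in $\hat\Sigma$ of any small disk inside this open disk.

The circle-valued function $t$ has $o$ as its only critical point. Away from the curves, modify it by creating $k-1$ pairs of critical points, each consisting of a saddle and a local maximum. Then remove a small disk bounded by a level curve around one of the maxima. Minus the differential of the modified function is a closed one-form $\eta$ on $\Sigma$ with the following properties.

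(a) Near $o$, $\eta=-dy_1$.

(b) Along $\gamma_1\setminus\{o\}$, $\eta$ is a negative multiple of the co-orienting covector. Along $\gamma_2$, $\eta(\dot\gamma_2)\ne0$.

(c) Apart from $o$, $\eta$ has $2k-3$ zeros, all non-degenerate.

(d) Near $\partial\Sigma$, $\eta$ is the differential of a collar coordinate.

*Step 4: A parallel copy.* Extend $\eta$ to a closed one-form near $\Sigma$ in $\mathbb C^2$. We require the extension to equal $-dy_1$ near $o$, and to be pulled back by the projection of a Weinstein chart near the other zeros and near $\partial\Sigma$. Put $\Sigma'=\varphi_{\tau\eta}(\Sigma)$ for a small $\tau>0$. Near $o$, this is the translate of the cone by $-\tau\partial_{x_1}$. Denote its vertex by $o'$.

By part 2 of Lemma 2.2, the two cones are disjoint. Near the zeros in (c), $\Sigma'$ is the graph of $\pm\tau\eta$. Elsewhere, the vector field $Y$ dual to $\eta$ is not tangent to $\Sigma$. Thus $\Sigma\cap\Sigma'$ consists of $2k-3$ transverse points.

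We claim that $\Sigma'$ is disjoint from $D_1\cup D_2$. For small $\tau$, it suffices to check near each point of $\gamma_i$ that $\Sigma'$ misses $D_i$. Near $o$, the set $\Sigma'\cap\mathbb R^2$ is the boundary of the sector translated by $-\tau\partial_{x_1}$, and this misses the sector.

At any other point of $\gamma_i$, identify the normal space of $\Sigma$ with its cotangent space using $\omega$. By (b), the classes of $Y$ and $\mathbf n_i$ are non-zero and are not positive multiples of each other. So there is a local function $g$ vanishing on $\Sigma$ with $dg(Y)<0<dg(\mathbf n_i)$. Near this point, $g<0$ on $\Sigma'$ and $g\ge0$ on $D_i$. The claim follows by compactness.

*Step 5: Closing up.* By (d), there is a chart $T^*S^1\times\mathbb R^2$ near $\partial\Sigma$ in which $\Sigma$ and $\Sigma'$ are products of the zero section with two parallel half-lines. Join the ends of the half-lines by a short U-shaped arc. This joins $\Sigma$ to $\Sigma'$ by a Lagrangian annulus and gives a closed surface of Euler characteristic $-4$.

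Remove the $2k-3$ double points by Lagrangian surgery [17]. Each surgery takes place in an arbitrarily small ball and replaces two disks by an annulus. We obtain an embedded surface $K'$ with two cone points $o,o'$ and
$$\chi(K')=-4-2(2k-3)=2-4k.$$
It meets $D_1\cup D_2$ only in $\gamma_1\cup\gamma_2$. The complement of $\gamma_1\cup\gamma_2\cup\{o'\}$ in $K'$ is connected. It is also non-orientable, because $\Sigma'$ is.

Finally, we resolve $o'$. Apply Lemma 2.1 to $K'$ with small balls around $o$ and $o'$ removed. It gives a closed one-form which equals $d\theta_1$ on the cone near $o'$, in coordinates centred at $o'$, and vanishes near $\gamma_1\cup\gamma_2$. The construction of Section 2.2, applied at $o'$ to a small positive multiple of this form, replaces that cone by a Möbius band. It changes nothing near $\gamma_1\cup\gamma_2$ and creates no intersections with the disks. The result is the required conical Lagrangian $K$, with $\chi(K)=1-4k$. □

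## 7 Proof of main theorems

All three theorems follow from the next statement.

**Theorem 7.1.** *Let $K$ be a conical Lagrangian with a conical Kronecker pair $(D_1,D_2)$ in a geometrically bounded symplectic four-manifold $X$. Let $Z\subset K\setminus(\gamma_1\cup\gamma_2)$ be a compact subsurface, possibly empty, such that $K\setminus(\gamma_1\cup\gamma_2\cup Z)$ is connected and non-orientable. Let $W$ be an open set containing $D_1\cup D_2$ and the closure of $K\setminus Z$.*

*Then there are closed connected non-orientable Lagrangian surfaces $L_0,L_1,\dots$ of Euler characteristic $\chi(K)-1$ which coincide with $K$ outside $W$ and satisfy (1).*

*Proof. Step 1: Choosing the resolution.* Take $\rho$ so small that $B_5$ lies in $W$, misses $D_2\cup Z$, and meets $D_1$ in $S_0\cap B_5$. Put
$$G=(N\cap B_4)\cup(\gamma_1\cap N)\cup\gamma_2\cup Z.$$
Near the two edges of the sector, choose the branch of $\theta_1$ which vanishes on $\mathbb R^2$. Let $\kappa$ be a cut-off function supported in the interior of $B_5$ and equal to $1$ near $B_4$.

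Define a closed one-form near $G$ to be $d\theta_1$ near $N\cap B_4$, to be $d(\kappa\theta_1)$ near $\gamma_1\cap N$, and to be $0$ near $\gamma_2\cup Z$. These definitions agree on overlaps. By Lemma 2.1, the form extends to an admissible form $\eta$. Its class $\xi$ satisfies $a(\xi)=1$.

Choose the linear family of Section 2.2 so that $\eta_\xi=\eta$, and put $L_0=K_{a\xi}$ for a small $a>0$. Then $L_0$ coincides with $K$ outside $W$. By Proposition 5.2,
$$[E]_{L_0}(b)=a+\langle b,c\rangle.\tag{23}$$

*Step 2: The disks survive.* Extend $D_1$ to a slightly larger open Lagrangian disk $\hat D_1$ which lies in $\mathbb R^2$ inside $B_5$. Near $\gamma_1\cap N$, the flow of $\eta$ preserves $\hat D_1$, since its Hamiltonian $\kappa\theta_1$ vanishes on $\hat D_1$.

The arc $\varphi_{a\eta}(\gamma_1\cap N)$ and the hyperbola arc $\partial S_a\cap B_2$ together form a smooth closed curve in $\hat D_1$. Let $D_1^a$ be the disk which it bounds. It coincides with $S_a$ in $B_3$.

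For small $a$, this is an attaching disk for $L_0$. In $B_3$, this follows from part 3 of Lemma 2.2. Near $\gamma_1\cap N$, the flow transports the clean intersection of $N$ with $\hat D_1$. Elsewhere, the disk and the surface remain disjoint by compactness.

Nothing moves near $\gamma_2$, so $D_2$ remains an attaching disk and $(D_1^a,D_2)$ is a Kronecker pair contained in $W$.

*Step 3: Crossing the core.* The core $c$ is disjoint from $\gamma_2$ and meets $\partial D_1^a$ only at $(r,0)$. There the inward vector of $D_1^a$ is $\partial_{x_1}$. Thus $\partial D_1^a$ is co-oriented by $dy_1$, which is positive on $c$. Hence
$$\langle(\partial D_1^a)^\vee,c\rangle=1,\qquad\langle\gamma_2^\vee,c\rangle=0.$$
Together with the formula for $[E]_{L_0}$ in Step 1, these are the hypotheses of Proposition 3.3 for $\mathcal I=E$. That proposition provides the surfaces $L_n$, and (3) gives their Euler characteristic. □

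*Proof of Theorems A and B.* The cone $M_0$ and the sector $S_0$ are invariant under scaling. We can therefore scale the configuration of Proposition 6.1 into a Darboux ball in $U$. Theorem 7.1 with $Z=\emptyset$ and $W=U$ proves Theorem B. Theorem A is the case where $X=\mathbb R^4$ and $U$ is the unit ball. □

*Proof of Theorem C.* Choose a Darboux ball in $U$ in which $\Lambda$ is a plane. Place a small copy $K_0$ of the conical Lagrangian of Proposition 6.1, with $k=2$, in this ball, so that $K_0$ and its two disks miss $\Lambda$.

By a Lagrangian finger move along an arc disjoint from the disks, make $K_0$ cross $\Lambda$ in two transverse points. Perform Lagrangian surgery at both points. The result is a conical Lagrangian $K$ with the same conical Kronecker pair and
$$\chi(K)=\chi(\Lambda)-7-4.$$
Let $Z$ be the complement in $\Lambda$ of an open disk which contains both surgery regions and has closure in $U$. Then $K\setminus(\gamma_1\cup\gamma_2\cup Z)$ is connected and non-orientable. Theorem 7.1 with $W=U$ gives the required surfaces, of Euler characteristic $\chi(\Lambda)-12$. □
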